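\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\usepackage{hyperref}

\title{Double logarithms in gravity and supergravity:\\
eikonal crossed terms to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The leading Regge logarithms of the four--graviton amplitude are resummed at every power of $t/s$, in Einstein gravity and in four--dimensional supergravity with $N$ gravitinos. They are the terms $(i\pi\alpha s\ln s)^k(\alpha t\ln^2 s)^m$, with $\alpha=G/\pi$, and the known double logarithmic series is the case $k=0$. A closed equation for all of them, with no adjustable coefficient, is derived from $t$--channel unitarity and the usual double logarithmic power counting. It reproduces every term of this type in the exact ${\cal N}=8$ amplitude through three loops, whereas exponentiation of the double logarithmic eikonal phase fails at three loops. All crossed terms cancel for $N=4$. For $5\le N\le 8$ it is proved from the equation that the rightmost singularity of the partial wave near $j=3$ is a fixed branch point, so that the crossed terms do not share the power--like damping of the pure double logarithms. The corresponding eikonal phase, deflection angle and Shapiro time delay are given to all orders.
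\end{abstract}

\section{Introduction}

Two types of large corrections compete when gravitons scatter at high energy and small angle. Multiple graviton exchange produces powers of $s$ which build the eikonal phase~\cite{tHooft,ACV}. Soft gravitons, together with ladders of gravitons and gravitinos, produce double logarithms (DLs) of the energy~\cite{Lipatov,BLS}. Each type has been resummed on its own. The subject of this work is the set of terms which contain both.

With $\kappa^2=8\pi G=8\pi^2\alpha$, the amplitude for helicities $(++;++)$ in a theory with $N$ gravitinos is written as
\begin{equation}
{\cal A}=\kappa^2\frac{s^3}{tu}\,{\cal M}.
\end{equation}
Einstein gravity is the case $N=0$. In the Regge limit $s\gg -t=q^2$, with an infrared cut--off $\lambda$, it is convenient to define
\begin{equation}
L=\ln\frac{s}{-t},\quad \ell=\ln\frac{-t}{\lambda^2},\quad z=\alpha t,\quad a=i\pi\alpha s,\quad \eta=\frac{N-6}{2}.
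\end{equation}
The dominant one--loop terms are~\cite{BLS}
\begin{equation}
{\cal M}^{(1)}\simeq(a+zL)\,\ell+\frac{N-4}{4}\,zL^2 .
\label{oneloop}
\end{equation}
The infrared divergence exponentiates~\cite{Weinberg},
\begin{equation}
{\cal M}=e^{(a+zL)\ell}\,\Phi ,
\label{weinberg}
\end{equation}
and $\Phi$ does not depend on $\lambda$.

An $n$--loop term $z^n(s/t)^kL^p\ell^r$ will be said to have \emph{degree} $k+p+r$. The three terms in Eq.~\eqref{oneloop} have degree two. At $n$ loops the leading terms have degree $2n$, and they give the highest logarithm at each power of $s/t$. In $\Phi$ they take the form
\begin{equation}
\Phi=\sum_{k=0}^\infty a^k\,\Phi_k(L),\qquad
\Phi_k(L)=\sum_{m=0}^\infty{\cal C}_{m,k}\,\frac{z^mL^{2m+k}}{(2m+k)!}.
\label{tower}
\end{equation}
The pure DLs are $\Phi_0$. The terms with $k\ge1$ are the \emph{crossed terms}. At a given loop order they exceed the pure DL term by a factor of order $(s/q^2L)^k$.

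Bartels, Lipatov and Sabio Vera~\cite{BLS} obtained $\Phi_0$ from an evolution equation of the Kirschner--Lipatov type~\cite{KL}, with coefficients matched to Eq.~\eqref{oneloop}. Its combinatorial and analytic structure has been studied in~\cite{SV8,SV,SV26}. In~\cite{SV} Sabio Vera transformed $\Phi_0$ into an eikonal phase and exponentiated it. He observed that this gives the correct two--loop crossed term ${\cal C}_{1,1}$~\cite{BVD}, and used the phase to study the deflection angle and the time delay. For ${\cal N}=8$ the amplitude is known exactly through three loops~\cite{HM}, and eikonal exponentiation has been analysed at the first two powers of $t/s$, which are $m=0$ and $m=1$~\cite{DV1,DV2}. The single logarithms of the classical multi--H diagrams have been studied with effective theory and unitarity methods in~\cite{RS,ADGR}. None of these works gives ${\cal C}_{m,k}$ for $m\ge2$ and $k\ge1$, apart from the one ${\cal N}=8$ coefficient contained in~\cite{HM}.

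Here all the coefficients are determined. With $(f*g)(L)=\int_0^Ldy\,f(y)g(L-y)$, the main result is
\begin{equation}
\boxed{\;
\begin{aligned}
\frac{\partial\Phi}{\partial L}&=(a+zL)\,\Phi+\eta z\,\Phi_0*\Phi_0-a\,H,\qquad \Phi|_{L=0}=1,\\
H&=1-2z\,(1*\Phi_1)+z^2\,(1*\Phi_1*\Phi_1),
\end{aligned}\;}
\label{master}
\end{equation}
where the derivative is taken at fixed $a$ and $z$. For $a=0$ this is the equation of~\cite{BLS}.

Section~2 contains the derivation of Eq.~\eqref{master}. As in other DL calculations, it relies on a power counting rule which is stated explicitly but is not proved diagram by diagram. The later sections need no further physical input. In Section~3 the equation is solved and compared with exact amplitudes. The singularities in the complex angular momentum plane are located in Section~4, and the impact parameter representation is given in Section~5.

\section{Double logarithms from $t$--channel unitarity}

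Continuation to $t>0$ sends $L\to L\pm i\pi$ and $\ell\to\ell\mp i\pi$. To leading degree the discontinuity is therefore a derivative, as in the on--shell approach to anomalous dimensions~\cite{CHW}:
\begin{equation}
\frac{{\rm Disc}_t\,{\cal M}}{2\pi i}=(\partial_L-\partial_\ell){\cal M}
=e^{(a+zL)\ell}\left[\partial_L\Phi-(a+zL)\Phi+z\ell\,\Phi\right].
\label{disc}
\end{equation}
It is thus enough to find the $\ell$--independent terms of degree $2n-1$ in the $n$--loop discontinuity.

The power counting rule is the following. \emph{A loop inside the amplitude on either side of a cut raises the degree by at most two. Each particle crossing the $t$--channel cut, after the first, raises the degree of the $\ell$--independent terms by at most one.} The reason for the second statement is that the cut particles are on shell and have total invariant mass squared $t$. Their transverse momenta have a logarithmic range only between $\lambda$ and $q$, which gives $\ell$. The remaining longitudinal integration gives either one factor $L$ or, since a spin--two exchange can raise the angular momentum by one unit, one factor $s/t$. This rule plays the role of the factorization of the softest particle in~\cite{KL,BLS}.

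An $r$--particle cut with $n'$ loops in its two sides has $n=n'+r-1$ loops, and degree at most $2n'+r-1=2n-r+1$. Hence only $r=2$ is needed. The leading effect of the other cuts is proportional to $\ell$ and is fixed by Eq.~\eqref{weinberg}.

The two--particle cut is evaluated with complex angular momentum, following the treatment of nonsense states in~\cite{GGLMZ,GNW,Lipatov}. A $t$--channel pair is labelled by its helicity difference $\sigma$, and the external gravitons have $\sigma=4$. With $\cos\theta_t=-1-2s/t$,
\begin{equation}
{\cal A}_{4\to\sigma}=16\pi\sum_j(2j+1)\,T^j_{\sigma}\,d^j_{4\sigma}(\theta_t),\qquad
{\rm Im}\,T^j_4=\sum_{\rm pairs}|T^j_\sigma|^2 .
\end{equation}
For large $\cos\theta_t$, up to a $j$--independent phase,
\begin{equation}
d^j_{4\sigma}\simeq\frac{\Gamma(2j+1)}{n_4\,n_\sigma}\left(\frac{\cos\theta_t}{2}\right)^{j},\qquad
n_\sigma^2=\Gamma(j+1+\sigma)\,\Gamma(j+1-\sigma).
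\label{wigner}
\end{equation}
Corrections in $t/s$ lower the degree. The Sommerfeld--Watson transform of the even signature part of ${\cal A}={\cal A}_{4\to4}$ is then
\begin{equation}
{\cal A}\simeq8\pi^2\int\frac{dj}{2\pi i}\,\xi_j\,\beta_j\,s^j,\quad
\xi_j=i-\cot\frac{\pi j}{2},\quad
t^j\beta_j=\frac{\Gamma(2j+2)}{n_4^2}\,T^j_4 .
\label{SW}
\end{equation}
The power $s^{2+k}$ comes from $j=2+k+\omega$ with small $\omega$. The terms of leading degree are selected by the scaling $z\sim\omega^2$.

By Eq.~\eqref{wigner}, an intermediate pair enters the unitarity relation for $\beta_j$ with the weight $n_\sigma^2/\Gamma(2j+2)$. For $j\ge2$ this weight has poles only if $\sigma\ge3$. The pairs with $\sigma\ge3$ which couple to two gravitons are the graviton pair and the $N$ gravitino pairs. For the latter the supersymmetry Ward identity gives ${\cal A}_{4\to3}=\pm\tan(\theta_t/2)\,{\cal A}_{4\to4}$. Since $\tan(\theta_t/2)\to\pm i$, this means $T_3^j\simeq\pm(n_3/n_4)T_4^j$. Therefore ${\rm Disc}_t\,{\cal A}/2i$ is given by the integral in Eq.~\eqref{SW} with the replacement
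\begin{equation}
t^j\beta_j\to W_j\,(t^j\beta_j)^2,\qquad
W_j=\frac{n_4^2+Nn_3^2}{\Gamma(2j+2)}\simeq
\begin{cases}(N-6)/\omega,& j=2+\omega,\\[2pt] 1/\omega,& j=3+\omega .\end{cases}
\label{weight}
\end{equation}
Phases such as $e^{\pm i\pi\omega}$ affect only lower degrees and have been dropped.

The Born partial wave is also needed. With $w=(1+\cos\theta_t)/2$ one has $d^j_{44}=w^4P^{(0,8)}_{j-4}(2w-1)$ and ${\cal A}^{\rm Born}=\kappa^2t\,w^3/(1-w)$. Cutting off the forward pole at $1-w=\epsilon$,
\begin{align}
T^{j,{\rm Born}}_4&=\frac{\pi z}{2}\int_0^{1-\epsilon}dw\left(\frac{w^8}{1-w}+w^7\right)P^{(0,8)}_{j-4}(2w-1)\nonumber\\
&=\frac{\pi z}{2}\left[\ln\frac1\epsilon-2\gamma_E-\psi(j-3)-\psi(j+5)\pm\frac{7!\,\Gamma(j-3)}{\Gamma(j+5)}\right],
\label{born}
\end{align}
where $\pm$ is the signature. The even wave behaves as $-3\pi z/\omega$ at $j=2+\omega$ and as $\pi z/\omega$ at $j=3+\omega$, so that
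\begin{equation}
t^j\beta_j^{\rm Born}\big|_{j=2}=\frac{\pi z}{2},\qquad t^j\beta_j^{\rm Born}\big|_{j=3}=\pi z .
\label{bornvalues}
\end{equation}
The second value is the residue of a wrong signature fixed pole of the Gribov--Pomeranchuk type~\cite{GP}. It does not contribute to the Born amplitude, because $\xi_j$ is regular at $j=3$. It does contribute to the cut, because $W_j$ has a pole there.

Write ${\cal M}=\sum_ka^k{\cal M}_k$, and let $g_k(\omega)$ be the term by term Laplace transform of $\Phi_k(L)$. The three cases $k=0$, $k=1$ and $k\ge2$ are now considered at $\ell=0$.

Near $j=2$ one has $\xi_j\simeq-2/(\pi\omega)$. Comparing Eq.~\eqref{SW} with ${\cal A}\simeq\kappa^2s^2{\cal M}/(-t)$ gives $t^j\beta_j\simeq\frac{\pi}{2}z\,\omega g_0$. This agrees with Eq.~\eqref{bornvalues}, since $g_0=1/\omega+\dots$. The replacement~\eqref{weight} turns $g_0$ into $\pi\eta z\,g_0^2$, and so
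\begin{equation}
(\partial_L-\partial_\ell){\cal M}_0\big|_{\ell=0}=\eta z\,\Phi_0*\Phi_0 .
\label{cut0}
\end{equation}

Near $j=3$ one has $\xi_j\simeq i$. The same comparison fixes the singular part of $t^j\beta_j$ to be $-\pi z^2g_1$. The regular part is given by Eq.~\eqref{bornvalues}, and its loop corrections are of lower degree. Hence
\begin{equation}
t^j\beta_j\simeq\pi z\,h(\omega),\qquad h=1-zg_1 .
\label{hdef}
\end{equation}
The replacement~\eqref{weight} turns $g_1$ into $-\pi h^2/\omega$. The function $H$ in Eq.~\eqref{master} is the inverse Laplace transform of $h^2/\omega$, and therefore
\begin{equation}
(\partial_L-\partial_\ell){\cal M}_1\big|_{\ell=0}=-H .
\label{cut1}
\end{equation}

For $k\ge2$ the weight $W_j$ and the Born wave are both regular. The cut turns $g_k$ into terms of order $zg_k$ and at most $z^{k+1}g_k^2$. Since $g_k\sim\omega^{-k-1}$, they scale as $\omega^{1-k}$ and $\omega^0$, while a term of leading degree scales as $\omega g_k\sim\omega^{-k}$. The physical waves with $j\le n+2$ can add a polynomial in $s$ without logarithms, whose degree is at most $n<2n-1$ for $n\ge2$. Thus
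\begin{equation}
(\partial_L-\partial_\ell){\cal M}_k\big|_{\ell=0}=0,\qquad k\ge2 .
\label{cut2}
\end{equation}

The odd signature amplitude has no source of leading degree. At $j=2$ its signature factor is regular, which costs one logarithm. At $j=3$ the two poles in Eq.~\eqref{born} cancel. The exact infrared factor is symmetric under $s\leftrightarrow u$ and does not mix the signatures.

Eqs.~\eqref{cut0}, \eqref{cut1} and~\eqref{cut2}, inserted in Eq.~\eqref{disc}, give Eq.~\eqref{master}. Only the Born amplitude and the infrared factor have been used. There are already two checks at one loop: Eq.~\eqref{cut0} gives the coefficient $(N-4)/4$ in Eq.~\eqref{oneloop}, and Eq.~\eqref{cut1} agrees with the Coulomb phase ${\cal M}_1=\ell+\dots$.

The other two terms of $H$ can be checked from the $s$ channel, using the gravitational ladder of~\cite{Lipatov}. In this paragraph $k,k',q$ are complex transverse momenta. Up to a phase which depends only on $k-k'$, the emission vertex is $J(k,k')=(|k|^2|k'|^2-k^2\bar k'^2)/|k-k'|^2$. One rung contributes, per unit of rapidity,
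\begin{equation}
\frac{\alpha}{2\pi}\int d^2k'\;\frac{J(k,k')\,\bar J(k-q,k'-q)+{\rm c.c.}}{|k'|^2\,|k'-q|^2}.
\end{equation}
A single cell gives $\int d^2k\,|k|^{-2}|k-q|^{-2}=2\pi\ell/|q|^2$, so a ladder is normalized as $2\pi{\cal M}_1/|q|^2$. Let $k'$ be the softest cell, with $|q|\ll|k'|\ll|k|$, and put $v=1-q/k'$. After averaging over the direction of $k$, the integrand is $(v+\bar v)^2/|v|^2$. The averages over the direction of $k'$ contain the logarithmic terms
\begin{equation}
\frac{(v+\bar v)^2}{|v|^2}\to-\frac{2|q|^2}{|k'|^2},\qquad
|k'|^4\,\frac{(v+\bar v)^4}{|v|^2}\to-\frac{2|q|^6}{|k'|^2}.
\end{equation}
The first applies when the soft cell is at one of the two ends of the ladder, and gives $z\,d\ln|k'|^2$ times one harder ladder. The second applies when it lies between two harder ladders, and gives $-z^2\,d\ln|k'|^2$ times their product. After the rapidity integrations these are the terms $2z\,(1*\Phi_1)$ and $-z^2(1*\Phi_1*\Phi_1)$ of $-H$.

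\section{Crossed terms in perturbation theory}

Let ${\cal C}_m={\cal C}_{m,0}$ and ${\cal E}_m={\cal C}_{m,1}$. Substitution of Eq.~\eqref{tower} in Eq.~\eqref{master} gives ${\cal C}_{0,k}=\delta_{k0}$ and, for $m\ge1$,
\begin{align}
{\cal C}_m&=(2m-1)\,{\cal C}_{m-1}+\eta\sum_{i+j=m-1}{\cal C}_i\,{\cal C}_j,\label{recC}\\
{\cal E}_m&={\cal C}_m+(2m+2)\,{\cal E}_{m-1}-\sum_{i+j=m-2}{\cal E}_i\,{\cal E}_j,\label{recE}\\
{\cal C}_{m,k}&={\cal C}_{m,k-1}+(2m+k-1)\,{\cal C}_{m-1,k},\qquad k\ge2 .\label{reck}
\end{align}
The first relation is that of~\cite{BLS,SV}. The second one generates
\begin{align}
{\cal E}_1&=\frac{N-4}{2},&
{\cal E}_3&=\frac{N-4}{8}\,(5N^2+6N+132),\nonumber\\
{\cal E}_2&=\frac{N-4}{2}\,(N+3),&
{\cal E}_4&=\frac{N-4}{8}\,(7N^3+3N^2+176N+1220).
\end{align}
For $N=4$ the solution of Eq.~\eqref{master} is $\Phi=1$. The cancellation of the pure DLs in this theory therefore extends to all crossed terms. For $N=8$ the coefficients through five loops are
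\begin{equation}
\begin{array}{c|rrrrr}
{\cal C}_{m,k}&k=0&1&2&3&4\\\hline
m=1&2&2&2&2&2\\
2&10&22&32&44&\\
3&74&250&474&&\\
4&706&3202&&&\\
5&8162&&&&
\end{array}
\label{table}
\end{equation}

For $0\le N\le8$, induction with $i!\,j!\le(i+j)!$ gives $|{\cal C}_m|\le5^mm!$ and $|{\cal E}_m|\le10^mm!$. Hence $\Phi_0$, $\Phi_1$ and $H$ are entire functions of $L$. Once they are known, Eq.~\eqref{master} is linear in $\Phi$. Solving it, and integrating the term $aH$ by parts, gives the sum over all $k$:
\begin{equation}
\Phi=H(L)+\int_0^Ldy\;e^{a(L-y)+\frac z2(L^2-y^2)}\Big[\eta z\,(\Phi_0*\Phi_0)(y)+zy\,H(y)-H'(y)\Big].
\label{solution}
\end{equation}

Exact amplitudes are usually given through their finite remainders $R^{(n)}$, which are the $n$--loop terms of $\ln\Phi$. With $X=\alpha tL^2$, $Y=i\pi\alpha sL$ and $c=(N-4)/2$, the recursions give
\begin{align}
R^{(2)}&=\frac{c(1-c)}{24}X^2+\frac c6XY,\\
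R^{(3)}&=\frac{c(c-1)(5c-3)}{720}X^3+\frac{c(7-8c)}{120}X^2Y+\frac{c}{24}XY^2 .
\label{R3N}
\end{align}
The coefficient $(N-4)/12$ of $XY$ is the one found in the two--loop amplitudes of~\cite{BVD}, as noted in~\cite{SV}. For $N=8$,
\begin{equation}
R^{(2)}=-\frac{X^2}{12}+\frac{XY}{3},\qquad
R^{(3)}=\frac{7X^3}{360}-\frac{3X^2Y}{20}+\frac{XY^2}{12}.
\label{R8}
\end{equation}
Henn and Mistlberger give the exact remainders $F_4^{(n)}=R^{(n)}/\alpha^n$ in the Regge limit in Eqs.~(6.1) and~(6.3) of~\cite{HM}. The terms of leading degree there are
\begin{align}
F_4^{(2)}&\simeq-\frac{1}{12}\,t^2\log^4x+\frac{i\pi}{3}\,\hat s\,t\log^3x,\nonumber\\
F_4^{(3)}&\simeq\frac{7}{360}\,t^3\log^6x-\frac{3i\pi}{20}\,\hat s\,t^2\log^5x-\frac{\pi^2}{12}\,\hat s^2t\log^4x .
\end{align}
Here $\hat s$ is the variable called $s$ in that paper, which is $u\simeq-s$ in the present notation~\cite{DV2}, and $\log x\simeq-L$. All five coefficients agree with Eq.~\eqref{R8}. The absence of terms $Y^2$ and $Y^3$ also agrees with the leading power results of~\cite{DV1,DV2}.

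The coefficient $-3/20$ tests the new part of the equation. It is equivalent to ${\cal E}_2=22=10+8+4$, where the three contributions come from $a\Phi$, $zL\Phi$ and $-aH$ in Eq.~\eqref{master}. It is shown in Section~5 that exponentiating the DL phase retains only the first of them, and gives $-1/4$ instead.

The table~\eqref{table} yields the following predictions for ${\cal N}=8$ supergravity:
\begin{align}
R^{(4)}&=-\frac{109}{20160}X^4+\frac{17}{280}X^3Y-\frac{17}{180}X^2Y^2+\frac{1}{60}XY^3,\label{R4}\\
R^{(5)}&=\frac{2971}{1814400}X^5-\frac{613}{25920}X^4Y+\frac{443}{6720}X^3Y^2-\frac{1}{28}X^2Y^3+\frac{1}{360}XY^4 .\label{R5}
\end{align}

\section{Singularity structure}

It is useful to introduce $\tau=\sqrt{-z}\,L$ and $x=\omega/\sqrt{-z}$, and to define
\begin{equation}
F(\tau)=\Phi_0,\qquad U(\tau)=1-z\int_0^L\Phi_1(y)\,dy .
\end{equation}
In this section convolutions and Laplace transforms refer to $\tau$. The transform of $F$ is a ratio of parabolic cylinder functions~\cite{BLS},
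\begin{equation}
\gamma(x)=\frac{D_{-\eta-1}(x)}{D_{-\eta}(x)},
\end{equation}
and that of $U$ is $h/x$. One has $U'=\sqrt{-z}\,\Phi_1$ and $H=(U*U)'$. The part of Eq.~\eqref{master} linear in $a$ reads $U''+\tau U'=F-(U*U)'$. After one integration,
\begin{equation}
U'+\tau U=\int_0^\tau dy\,\Big[F(y)+U(y)\big(1-U(\tau-y)\big)\Big],\qquad U(0)=1 .
\label{Ueq}
\end{equation}
Its Laplace transform is the Riccati equation
\begin{equation}
\frac{dh}{dx}=\frac{h^2}{x}+x\,(h-1)-\gamma(x).
\end{equation}
The wave at $j=2$ is a source for the wave at $j=3$, much as positive signature is a source for negative signature in quark scattering~\cite{KL}. The equation is linearized by
\begin{equation}
h=-\frac{x^2}{2}-x\,\frac{\phi'}{\phi},\qquad
\phi''+\frac{\phi'}{x}=\left(\frac{x^2}{4}+\frac{\gamma(x)}{x}\right)\phi ,
\label{schr}
\end{equation}
and the condition $h\to1$ selects the solution $\phi\simeq e^{-x^2/4}/x$ at $x\to+\infty$.

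For the rest of this section $N=5,6,7,8$. The poles of $\gamma$ then have ${\rm Re}\,x<0$, and $\Phi_0$ falls at least as a power of $s$~\cite{BLS,SV}. It will be shown that \emph{the only singularity of $h$ with ${\rm Re}\,x\ge0$ is a branch point at $x=0$}. The main step is the bound $0<U<1$ for $\tau>0$.

The starting point is the representation obtained in~\cite{SV} from the recurrences solved in~\cite{MK},
\begin{equation}
F(\tau)=\int_0^\infty dp\;\mu(p)\cos(\tau\sqrt p),
\end{equation}
where $\mu$ is a probability density. For $N=6$, $\mu\propto p^{-1/2}e^{-p/2}$. In the other cases, with positive constants $c_1$ and $c_2$,
\begin{align}
\frac1\mu&\propto\sqrt p\,e^{-p/2}\left[c_1\,{}_1F_1\!\left(\tfrac{1-\eta}{2};\tfrac12;\tfrac p2\right)^2+c_2\,p\;{}_1F_1\!\left(\tfrac{2-\eta}{2};\tfrac32;\tfrac p2\right)^2\right],&&N=5,7,\nonumber\\
\frac1\mu&\propto\sqrt p\,e^{-p/2}\left[1+{\rm erfi}^2\sqrt{p/2}\,\right],&&N=8 .
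\end{align}
In all four cases $\mu$ is strictly decreasing. This is evident for $N=6$. If $b_1\ge b_2/2>0$, differentiation multiplies the $n$th term of the series for ${}_1F_1(b_1;b_2;r)$ by $(b_1+n)/(b_2+n)\ge1/2$. Then $e^{-r/2}{}_1F_1(b_1;b_2;r)$ is positive and non--decreasing for $r\ge0$. This applies to both Kummer functions when $\eta=\pm1/2$. For $N=8$ put $E={\rm erfi}\,r$. Its power series gives $E\ge2r/\sqrt\pi$ and $E'-rE\ge2/\sqrt\pi$, so that for $r>0$
\begin{equation}
\frac{d}{dr}\left[e^{-r^2}(1+E^2)\right]=2e^{-r^2}\left[E\,(E'-rE)-r\right]\ge2e^{-r^2}\left(\frac4\pi-1\right)r>0 .
\end{equation}

A decreasing density is an average of uniform densities on intervals $[0,P]$, with the probability weight $-P\mu'(P)\,dP$. Denoting this average by $\langle\cdot\rangle$, one finds
\begin{equation}
B(\tau)\equiv1-\frac1\tau\int_0^\tau F(y)\,dy=\Big\langle b\big(\tau\sqrt P/2\big)\Big\rangle,\qquad
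b(r)=1-\frac{\sin^2r}{r^2}.
\end{equation}
In particular $\int_0^\tau F\ge0$. Let $b_*(r)=b(r)$ for $r\le\pi$ and $b_*(r)=1$ for $r>\pi$. This function is non--decreasing, $b\le b_*$, and $\int_0^rb_*<r\,b(r)$ for $r>0$. For $r\le\pi$ the last inequality holds because $b$ is strictly increasing. For $r>\pi$ it follows from
\begin{equation}
\int_0^rb_*=r-\int_0^\pi\frac{\sin^2y}{y^2}\,dy\le r-\frac2\pi<r-\frac{\sin^2r}{r},
\end{equation}
where $\sin y\ge2y/\pi$ on $[0,\pi/2]$ has been used. The average $B_*(\tau)=\langle b_*(\tau\sqrt P/2)\rangle$ is thus non--decreasing and obeys
\begin{equation}
B\le B_*,\qquad\int_0^\tau B_*<\tau B(\tau)\quad(\tau>0).
\label{Bstar}
\end{equation}

In terms of $V=1-U$, Eq.~\eqref{Ueq} becomes
\begin{equation}
V'+\tau V=\tau B-\int_0^\tau V+V*V,\qquad V=\frac{N-4}{48}\,\tau^4+\dots
\label{Veq}
\end{equation}
Hence $0<V<1$ for small $\tau>0$. Suppose that this first fails at $\tau_0$. On $[0,\tau_0]$ the right hand side of Eq.~\eqref{Ueq} is non--negative, so $U(\tau_0)\ge e^{-\tau_0^2/2}$ and $V(\tau_0)<1$. On the same interval $V*V\le\int_0^\tau V$, and Eq.~\eqref{Veq} gives
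\begin{equation}
V(\tau)\le\int_0^\tau dy\;y\,e^{(y^2-\tau^2)/2}B(y)\le B_*(\tau).
\end{equation}
Using this in Eq.~\eqref{Veq}, together with Eq.~\eqref{Bstar}, gives $V'+\tau V\ge\tau B-\int_0^\tau B_*>0$. Thus $V(\tau_0)>0$, which contradicts the definition of $\tau_0$. This proves
\begin{equation}
0<U(\tau)<1\qquad\text{for all }\tau>0 .
\end{equation}

It follows that $h$ is analytic for ${\rm Re}\,x>0$, where
\begin{equation}
\left|\frac{h(x)}{x}-\frac{1}{2x}\right|\le\frac{1}{2\,{\rm Re}\,x}.
\label{halfplane}
\end{equation}
By Eq.~\eqref{schr}, a singularity at a non--zero point of the imaginary axis could only come from a simple zero of $\phi$. It would be a pole of $h/x$ with residue $-1$, which Eq.~\eqref{halfplane} excludes.

The origin is a regular singular point of Eq.~\eqref{schr} with both exponents zero. On the positive axis $\gamma>0$, and $\phi$ has no zeros and can be taken positive. Integrating the equation,
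\begin{equation}
-\lim_{x\to0}x\,\phi'(x)=\int_0^\infty dx\left(\frac{x^3}{4}+\gamma\right)\phi>0 .
\end{equation}
The logarithmic solution is therefore present, and for some constant $x_0>0$
\begin{equation}
h(x)=\frac{1}{\ln(x_0/x)}+{\cal O}(x).
\label{branch}
\end{equation}
The fixed pole of the Born wave at $j=3$ has turned into a fixed branch point. Its inverse logarithmic form is the one familiar from Regge cuts subject to two--particle unitarity~\cite{BJ}.

In the sector $|\arg x|\le3\pi/4-\delta$ the function $\gamma$ has an asymptotic expansion in $1/x$. The standard asymptotic theory of second order equations~\cite{Olver} then extends the expansion of $\phi$ to this sector, and $h-1={\cal O}(x^{-4})$ there. The inversion contour for $U'$, whose transform is $h-1$, can thus be moved to ${\rm Re}\,x=-\epsilon$ for some $\epsilon>0$, apart from a loop around the cut. For large $\tau$,
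\begin{equation}
U'(\tau)=-\int_0^\epsilon\frac{e^{-y\tau}\,dy}{\ln^2(x_0/y)+\pi^2}+{\cal O}(\tau^{-2})\simeq-\frac{1}{\tau\ln^2\tau}.
\end{equation}
The same contour applied to $h^2-1$, which is the transform of $H'$, gives $H\simeq1/\ln^2\tau$. For $k\ge2$, Eq.~\eqref{master} gives $\Phi_k(L)=\int_0^Ldy\,e^{z(L^2-y^2)/2}\,\Phi_{k-1}(y)$, which is dominated by its upper end point. Therefore, for each $k\ge1$,
\begin{equation}
a^k\Phi_k\simeq-\left(\frac{i\pi s}{q^2L}\right)^k\frac{1}{\ln^2(\sqrt\alpha\,qL)},\qquad\tau\to\infty .
\label{asym}
\end{equation}
This is independent of $N$. The damping of $\Phi_0$ by a power of $s$ is absent from every crossed term.

The sum over $k$ also has a simple limit. Since $a$ is imaginary, the integral in Eq.~\eqref{solution} vanishes for $|Y|\to\infty$ at fixed $X$, by the Riemann--Lebesgue lemma. For any $N$,
\begin{equation}
\lim_{|Y|\to\infty}\Phi=H=1-\frac{N-4}{4!}X^2-\frac{(N-4)(N+3)}{6!}X^3-\dots
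\label{largeY}
\end{equation}
The resummed function thus goes from $\Phi_0$ at $\alpha sL\ll1$ to $H$ at $\alpha sL\gg1$, where the one--loop DL has dropped out. Like the asymptotic formulae of~\cite{BLS,SV}, Eqs.~\eqref{asym} and~\eqref{largeY} describe the sum of the leading terms. They do not bound the terms of lower degree.

\section{Impact parameter representation}

The eikonal phase at impact parameter $\rho$ is defined by
\begin{equation}
e^{i\chi(\rho,s)}=1+\frac a\pi\int\frac{d^2\vec q}{q^2}\,e^{-i\vec q\cdot\vec\rho}\,{\cal M}.
\label{chidef}
\end{equation}
Since the leading terms of ${\cal M}$ are now known at all powers of $a$, exponentiation need not be assumed. For $s\rho^2\gg1$ the transform can be taken order by order with
\begin{equation}
\frac1\pi\int d^2\vec q\;e^{-i\vec q\cdot\vec\rho}\,(q^2)^{m-1+\epsilon}
=\left(\frac{4}{\rho^2}\right)^{m+\epsilon}\frac{\Gamma(m+\epsilon)}{\Gamma(1-m-\epsilon)} .
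\end{equation}
For $m\ge1$ the ratio of gamma functions is $(-1)^m\,(m-1)!^2\,\epsilon+{\cal O}(\epsilon^2)$, and the factor $\epsilon$ acts on the logarithms as $\partial_\ell-\partial_L$. From now on $L=\ln(s\rho^2)$ and $\ell=-\ln(\lambda^2\rho^2)$. The terms with $m=0$ give $1+a\int_0^\ell e^{a\ell'}d\ell'=e^{a\ell}$, which is the exponential of the Born phase $\chi_{\rm Born}=\pi\alpha s\,\ell$. Hence
\begin{equation}
e^{i\chi}=e^{a\ell}-a\sum_{m=1}^\infty(m-1)!^2\left(\frac{4\alpha}{\rho^2}\right)^m[z^m]\,(\partial_L-\partial_\ell){\cal M},
\label{transform}
\end{equation}
where $[z^m]$ extracts a coefficient. The sum has degree $2n$ at order $\alpha^{n+1}$, while its square has degree $2n-2$ at the same order. The logarithm of Eq.~\eqref{transform} can therefore be expanded to first order. Eqs.~\eqref{disc} and~\eqref{master} give the complete phase at leading degree,
\begin{equation}
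\chi=\chi_{\rm Born}-\pi\alpha s\sum_{m=1}^\infty(m-1)!^2\left(\frac{4\alpha}{\rho^2}\right)^m[z^m]\;e^{zL\ell}\left(z\ell\,\Phi+\eta z\,\Phi_0*\Phi_0-aH\right).
\label{phase}
\end{equation}
This is to be read as an expansion at large $\rho$. Its first term is
\begin{equation}
\chi-\chi_{\rm Born}=-\frac{4G^2s}{\pi\rho^2}\left(\frac{N-6}{2}L+\ell\right)+i\,\frac{4G^3s^2}{\pi\rho^2}\,L\,\ell+{\cal O}(\rho^{-4}).
\label{first}
\end{equation}
It reproduces the leading logarithms of the one--loop phase and of the absorptive part of the H diagram~\cite{ACV,DV2}.

The same transform shows what is contained in the prescription of~\cite{SV}. There the factor $e^{zL\ell}$ is set aside, and the transform of $\Phi_0$ is exponentiated. Call the resulting amplitude $e^{a\ell}\Phi_{\rm eik}$. Its phase is linear in $a$ by construction, so Eq.~\eqref{transform} requires $(\partial_L-a)(\Phi_{\rm eik}-1)=\Phi_0'$. Thus
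\begin{equation}
\Phi_{\rm eik}=1+\int_0^Ldy\,e^{a(L-y)}\,\Phi_0'(y),\qquad{\cal C}^{\rm eik}_{m,k}={\cal C}_m\quad(m\ge1).
\end{equation}
By Eqs.~\eqref{recE} and~\eqref{reck} this is correct for $m=1$ and all $k$, which explains the two--loop agreement found in~\cite{SV}. At the next power,
\begin{equation}
{\cal C}_{2,k}-{\cal C}^{\rm eik}_{2,k}=\frac{N-4}{4}\,(k^2+7k+4),\qquad k\ge1 .
\end{equation}
For $N\neq4$ the prescription therefore misses a leading term at every order from three loops on. For $N=8$ it gives $-X^2Y/4$ in $R^{(3)}$, against the exact $-3X^2Y/20$.

The $\ell$--independent part of Eq.~\eqref{phase}, denoted by $\bar\chi$, is particularly simple. Although the amplitude contains all powers of $\alpha s$, only the first two occur in $\bar\chi$:
\begin{align}
{\rm Re}\,\bar\chi&=-\pi\alpha s\sum_{m=1}^\infty r_m,\qquad
r_m=\frac{(m-1)!^2}{(2m-1)!}\,\frac{{\cal C}_m-(2m-1){\cal C}_{m-1}}{L}\left(\frac{4\alpha L^2}{\rho^2}\right)^m,\label{rechi}\\
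{\rm Im}\,\bar\chi&=-(\pi\alpha s)^2\sum_{m=2}^\infty\frac{(m-1)!^2}{(2m)!}\,\big({\cal E}_m-{\cal C}_m-2m\,{\cal E}_{m-1}\big)\left(\frac{4\alpha L^2}{\rho^2}\right)^m\nonumber\\
&=-\frac{2\pi^2}{3}\,(N-4)\,\frac{\alpha^4s^2L^4}{\rho^4}+\dots\label{imchi}
\end{align}
The subtraction of $(2m-1){\cal C}_{m-1}$ in $r_m$ comes from the factor $e^{zL\ell}$, which is kept inside the transform~\eqref{chidef}.

The deflection angle and the Shapiro time delay are $\theta=-(2/\sqrt s)\,\partial_\rho{\rm Re}\,\chi$ and $\Delta=\partial\,{\rm Re}\,\chi/\partial\sqrt s$. At leading degree the derivatives act only on the powers in the corrections to the Born phase. The $\ell$--independent corrections are
\begin{equation}
\bar\theta=-\theta_{\rm Born}\sum_{m=1}^\infty m\,r_m,\qquad
\bar\Delta=-2\pi\alpha\sqrt s\sum_{m=1}^\infty r_m,\qquad
\theta_{\rm Born}=\frac{4\pi\alpha\sqrt s}{\rho}.
\label{angle}
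\end{equation}
At leading degree they receive no contribution from higher powers of $\alpha s$, and they vanish for $N=6$.

The imaginary part~\eqref{imchi} has no counterpart in the real phase of~\cite{SV8,SV}. At each order $\rho^{-2m}$ with $m\ge2$ it is larger than the real DL correction by a factor of order $\alpha sL$. For $N>4$ its first term is opposite in sign to the absorption in Eq.~\eqref{first}. For $L\gg\ell$ the two become comparable at $\rho^2\sim\alpha L^3/\ell$, before the distances $\rho^2\sim\alpha L^2$ at which the pure DLs need to be resummed. For $\alpha sL\gtrsim1$, a discussion of screening or causality at those distances cannot be based on the real DL phase alone.

\section{Conclusions}

The DL resummation of the four--graviton amplitude has been extended to the leading logarithm at every power of $t/s$. The result is Eq.~\eqref{master}, with the solution~\eqref{solution}. Within the power counting of Section~2, it follows from infrared exponentiation and from the two--particle $t$--channel cut at the nonsense points $j=2$ and $j=3$. The first point gives the equation of~\cite{BLS} without any matching of coefficients. The second gives the new function $H$.

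The equation agrees with all the terms of leading degree in the exact ${\cal N}=8$ amplitude through three loops, including one which the exponentiated DL phase does not reproduce. Eq.~\eqref{R3N} for $N<8$, and Eqs.~\eqref{R4} and~\eqref{R5}, are predictions. The term of $H$ quadratic in $\Phi_1$ first appears at five loops, so it has been checked only against the ladder kernel and not against an exact amplitude.

For $5\le N\le8$ the crossed terms are governed by the branch point~\eqref{branch}, and are damped only by logarithms. In impact parameter space they give the phase~\eqref{phase}, whose cut--off independent part ends at second order in $\alpha s$.

The leading terms control each power of $t$ for large $L$ at fixed $\alpha sL$. To reach $\alpha s\gg1$ one also needs the terms of lower degree, beginning with the three--particle cuts. These have not been computed here.

\end{document}
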